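\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\IN}{\mathbb N}\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}\newcommand{\CZ}{\mathcal Z}
\newcommand{\sT}{\mathsf T}\newcommand{\Fq}{\mathfrak q}
\newcommand{\FB}{\mathfrak B}\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{notae}{Notation}

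\title[Sequentially split $*$-homomorphisms and the UCT]{Sequentially split $*$-homomorphisms, classifiability and the UCT beyond nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barlak and Szab\'o showed that classifiability passes from the target of a sequentially split $*$-homomorphism to its domain. We prove that local approximation inside the sequence algebra is enough, and that the approximating algebras need not be nuclear if the domain is. The universal coefficient theorem (UCT) in $E$-theory passes along all sequentially split $*$-homomorphisms between separable \cstar-algebras. The UCT in $KK$-theory does so if the splitting has a completely positive lift. In general it does not, even for unital, simple, exact, purely infinite \cstar-algebras. We also determine, up to $KK$-equivalence, which Kasparov classes come from sequentially split $*$-homomorphisms, and we treat the equivariant bootstrap class of a compact group.
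\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\noindent
The Elliott program has led to the classification of separable, simple, nuclear, $\CZ$-stable \cstar-algebras that satisfy the UCT; see \cite{CGSTW} and its references. We call such algebras \emph{classifiable}. Among these conditions the UCT plays a special role, as it is not defined by approximations and is not known to follow from nuclearity.

Barlak and Szab\'o \cite{BS} call a $*$-homomorphism $\phi:A\to B$ sequentially split if the standard embedding of $A$ into its sequence algebra $A_\infty$ factors through $\phi$. Their main theorem says that $A$ is then classifiable whenever $B$ is. Simplicity, nuclearity and $\CZ$-stability are each inherited separately \cite[2.9]{BS}. The UCT, however, is only shown to be inherited when $B$ is also nuclear \cite[2.10]{BS}, because the proof uses the classification of Kirchberg algebras.

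Nuclearity is likewise assumed in Dadarlat's theorem that the UCT is a local property \cite{Dad03}, and in the permanence results for compact group actions in \cite{Gar,GHS}. Non-nuclear algebras have been treated when the splitting depends on a continuous parameter, so that it yields a retraction in bivariant $K$-theory \cite{Sza,PV,AK}. A sequentially split $*$-homomorphism need not admit such a retraction.

This paper determines what happens in general. Our first result weakens the hypothesis of the main theorem of \cite{BS} in two ways. No $*$-homomorphism from $A$ into a well-behaved algebra is required, and the comparison algebras may be non-nuclear.

\begin{thmA}
Let $A\neq0$ be a separable \cstar-algebra. Suppose that for every finite set $F\subset A$ and $\eps>0$, there is a separable, simple, $\CZ$-stable \cstar-subalgebra $B\subset A_\infty$ that satisfies the UCT and contains $F$ up to $\eps$. If $A$ is nuclear, then $A$ is classifiable. Nuclearity of $A$ is automatic if the algebras $B$ can be chosen nuclear.
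\end{thmA}

The situation of \cite{BS} is the one where a single classifiable $B$ satisfies $A\subset B\subset A_\infty$. One would now like the UCT to pass along sequentially split $*$-homomorphisms with no further hypothesis. This is true in $E$-theory and false in $KK$-theory.

\begin{thmB}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism between separable \cstar-algebras, and assume that $B$ satisfies the UCT.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $A$ satisfies the UCT in $E$-theory. Consequently, $A$ satisfies the UCT if and only if it is $K$-nuclear.
\item If the splitting $B\to A_\infty$ can be chosen to have a completely positive contractive lift, then $A$ satisfies the UCT.
\item In general $A$ need not satisfy the UCT, even if $A$ and $B$ are unital, simple, exact and $\CO_\infty$-stable.
\end{enumerate}
\end{thmB}

Each of (i) and (ii) contains \cite[2.10]{BS}. By (iii), both Theorem A and the main theorem of \cite{BS} become false if ``nuclear'' is replaced by ``exact'' throughout.

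Behind these statements is a complete description of sequentially split $*$-homomorphisms from the point of view of $KK$-theory. Call $x\in E(A,B)$ \emph{pure} if every $w\in E(W,A)$ with $x\circ w=0$ lies in the closure of zero.

\begin{thmC}
Let $A$ and $B$ be separable. An element $x\in KK(A,B)$ is the class of a sequentially split $*$-homomorphism, up to $KK$-equivalence of its domain and target, if and only if its image in $E(A,B)$ is pure.
\end{thmC}

The paper is organized as follows. The first section collects facts about bivariant $K$-theory and the closure of zero. Here we rely on Dadarlat \cite{Dad05} and Carri\'on--Schafhauser \cite{CS}. The view of the closure of zero as an ideal of phantom morphisms is due to Bunke--D\"unzinger \cite{BD}, and Bunke \cite{Bun} used such morphisms to study Rokhlin actions of finite groups.

The second section proves Theorem B(i), (ii) and Theorem C. It also characterizes, up to $KK$-equivalence, the algebras that are sequentially dominated by a UCT algebra (\ref{characterization}). The third section extends Theorem B(ii) to actions of compact groups.

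The fourth section proves Theorem B(iii). The main step is to find an extension of \emph{exact} \cstar-algebras for which excision fails in $KK$-theory. The argument combines Skandalis' use of Kazhdan projections and the Akemann--Ostrand property \cite{Ska88,Ska91} with the counting argument of Higson--Lafforgue--Skandalis \cite{HLS}. The idea of obstructing completely positive lifts by small $2$-cocycles on a property (T) group comes from Ioana--Spaas--Wiersma \cite{ISW}. The fifth section contains Theorem A and two further applications.

\section{Preliminaries}

\begin{notae}
\begin{itemize}[leftmargin=*]
\item All \cstar-algebras are separable, except for products, multiplier algebras and their quotients. The letter $G$ denotes a second-countable compact group.
\item We write $F\subset_\eps B$ if each element of $F$ has distance at most $\eps$ from $B$. We abbreviate ``completely positive contractive'' to c.p.c.
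\item We write $c_0(Y)=\bigoplus_\IN Y$ and $Y_\infty=\ell^\infty(\IN,Y)/c_0(Y)$, and denote coordinate maps by $\ev_n$. We regard $Y\subset Y_\infty$ via constant sequences.
\item We write $CY=C_0((0,1],Y)$, $SY=C_0((0,1),Y)$ and $Y^s=SY\otimes\CK$. The mapping cone of $\pi:X\to Q$ is
$C_\pi=\{(x,f)\in X\oplus CQ\mid \pi(x)=f(1)\}$.
\end{itemize}
\end{notae}

\begin{defi}[cf.\ {\cite[2.1]{BS}}]
A $*$-homomorphism $\phi:A\to B$ is \emph{sequentially split} if it has an \emph{approximate left-inverse}, that is, a $*$-homomorphism $\psi:B\to A_\infty$ with $\psi(\phi(a))=a$ for all $a\in A$. In this case $A$ is \emph{sequentially dominated} by $B$. We call $\phi$ \emph{liftably} sequentially split if $\psi$ can be chosen to have a c.p.c.\ lift $B\to\ell^\infty(\IN,A)$.
\end{defi}

Sequentially split $*$-homomorphisms are stable under composition, unitization, inductive limits and tensoring with a nuclear \cstar-algebra; see \cite[2.3, 2.7, 2.8]{BS} and the proofs there. If $\rho\circ\phi$ is sequentially split, then so is $\phi$. Liftability is automatic if $B$ is nuclear or has the lifting property.

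\begin{rem}[cf.\ \cite{MN,Mey08,Bla}]\label{bivariant}
Let $\sT$ be one of the categories $E$, $KK$ or $KK^G$. It is triangulated, and $c_0$-direct sums are countable coproducts. Every extension gives an exact triangle in $E$. The same holds in $KK$ and $KK^G$ for extensions with an (equivariant) c.p.c.\ section. We write $\langle\mathcal G\rangle$ for the localizing subcategory generated by a set $\mathcal G$ of objects.

A \cstar-algebra satisfies the UCT if and only if it lies in $\langle\IC\rangle\subset KK$, if and only if it is $KK$-equivalent to a commutative \cstar-algebra. The analogous conditions in $E$ are also equivalent, and we refer to them as the \emph{$E$-UCT}.

Skandalis' $K$-nuclearity \cite{Ska88} is a $KK$-invariant property that holds for nuclear algebras. If $A$ is $K$-nuclear, then $KK(A,Y)\to E(A,Y)$ is bijective for all $Y$ \cite[25.6.3]{Bla}. Hence $A$ satisfies the UCT if and only if it is $K$-nuclear and satisfies the $E$-UCT.
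\end{rem}

\begin{rem}[cf.\ {\cite[2.9, 6.1]{MN}}]\label{localization}
Call $C\in\sT$ \emph{compact} if $\sT(C,-)$ has countable values and preserves countable coproducts. Let $\mathcal G$ be a countable set of compact objects, for instance $\{\IC\}$. By Brown representability, every $X$ fits into an exact triangle $LX\to X\to NX$ with $LX\in\langle\mathcal G\rangle$ and $\sT_*(C,NX)=0$ for all $C\in\mathcal G$. This triangle is unique and defines an exact functor $N:\sT\to\sT$ with
\[
NX\cong0\iff X\in\langle\mathcal G\rangle .
\]
Both conditions on the triangle are stable under countable coproducts, so $N$ preserves countable coproducts.
\end{rem}

\begin{rem}[cf.\ \cite{Cun,Mey00}]\label{cuntz}
Let $qX$ be the kernel of the folding map $X*X\to X$. Put $\CK_G=\CK(L^2(G)\otimes\ell^2)$ and $\Fq X=q(X\otimes\CK_G)\otimes\CK_G$. Then $\Fq X$ is naturally $KK^G$-equivalent to $X$. Moreover, for every $Z$, taking classes is a bijection from the homotopy classes of equivariant $*$-homomorphisms $\Fq X\to Z\otimes\CK_G$ onto $KK^G(\Fq X,Z\otimes\CK_G)$. We also use this for the trivial group.
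\end{rem}

\begin{rem}[cf.\ {\cite[2.6, 2.7]{MN}}]\label{admissible}
Let $Y=\varinjlim Y_n$ be a sequential inductive limit of $G$-\cstar-algebras. Suppose there are equivariant c.p.c.\ maps $Y\to Y_n$ such that the compositions $Y\to Y_n\to Y$ converge pointwise to $\id_Y$. Then $Y$ is the homotopy colimit of the system in $KK^G$. In particular, $Y$ lies in the localizing subcategory generated by the $Y_n$. If all connecting maps are $KK^G$-equivalences, then $Y\cong Y_1$ in $KK^G$.
\end{rem}

\begin{defi}[cf.\ \cite{Dad05,BD}]
A morphism $x\in\sT(X,Y)$ is \emph{phantom} if there is $z\in\sT(X,c_0(Y))$ with $[\ev_n]\circ z=x$ for all $n$. It is \emph{pure} if every morphism $w$ with $x\circ w=0$ is phantom.
\end{defi}

In $KK$ and $E$, the phantom morphisms form exactly the closure of zero. Indeed, by Pimsner's condition (\cite[3.5]{Dad05} and \cite[Theorem A]{CS}), $x$ lies in this closure if and only if some morphism $X\to C(\IN\cup\{\infty\},Y)$ has value $0$ at each $n$ and value $x$ at $\infty$. Subtracting it from the constant family $x$ and using split exactness gives the definition above.

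\begin{lemma}\label{formal}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A composition is phantom if one of its factors is.
\item An exact functor $\sT\to\sT$ that preserves countable coproducts preserves phantom morphisms and pure morphisms.
\item A homological functor to abelian groups that preserves countable coproducts sends pure morphisms to injective maps.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z$ witnesses that $x$ is phantom, then $(\bigoplus g)\circ z\circ f$ does so for $g\circ x\circ f$. This proves (i). It follows that, in an exact triangle $W\xrightarrow{w}X\xrightarrow{x}Y$, the morphism $x$ is pure if and only if $w$ is phantom.

An additive functor that preserves countable coproducts preserves their coordinate projections, which gives (ii). In a direct sum of infinitely many copies of an abelian group, an element with all coordinates equal is zero. So the functors in (iii) annihilate phantom morphisms, and (iii) follows.
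\end{proof}

For nuclear algebras and the trivial group, the next lemma follows from \cite[5.2]{Dad05}.

\begin{lemma}\label{vanishing}
If $\id_X$ is phantom in $\sT$, then $X\cong0$. In particular, this holds if a zero morphism with domain $X$ is pure.
\end{lemma}
\begin{proof}
Let $\sT=E$. Then $X$ is isomorphic to $0$ in $EL=E/\overline{\{0\}}$, and $EL$-equivalent algebras are $E$-equivalent by \cite{CS}.

Let $\sT=KK^G$, where $G$ may be trivial, and put $Y=\Fq X$. By \ref{cuntz}, there is an equivariant $*$-homomorphism $Y\to c_0(Y)$ whose coordinates $z_n:Y\to Y$ all represent the identity in $KK^G$. Note that $z_n(y)\to0$ for each $y\in Y$. Given a dense sequence $(y_i)_i$ in $Y$, we can thus choose $n_1,n_2,\dots$ inductively with
\[
\|z_{n_k}\circ\dots\circ z_{n_j}(y_i)\|\leq 1/k\quad\text{for all } i,j\leq k .
\]
The inductive system with connecting maps $z_{n_k}$ has limit $0$, so it trivially satisfies the hypothesis of \ref{admissible}. Its connecting maps are $KK^G$-equivalences. Hence $X\cong Y\cong0$.
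\end{proof}

\section{Permanence of the UCT: The non-equivariant case}

\begin{prop}\label{pure}
The class of a sequentially split $*$-homomorphism $\phi:A\to B$ is pure in $E$. If $\phi$ is liftably sequentially split, then its class is pure in $KK$.
\end{prop}
\begin{proof}
Let $\psi$ be an approximate left-inverse, and set
\[
P=\{(b,(a_n)_n)\in B\oplus\ell^\infty(\IN,A)\mid \psi(b)=[(a_n)_n]\}.
\]
There is an extension of separable \cstar-algebras
\[
0\longrightarrow c_0(A)\stackrel{j}{\longrightarrow}P\stackrel{\pi}{\longrightarrow}B\longrightarrow0 .
\]
It is semisplit if $\psi$ has a c.p.c.\ lift, so in either case it gives an exact triangle in the relevant category.

Define $\sigma:A\to P$ by $\sigma(a)=(\phi(a),(a)_n)$, and let $e_n:P\to A$ be the $n$-th coordinate map. Then $\pi\sigma=\phi$, $e_n\sigma=\id_A$ and $e_nj=\ev_n$. Suppose that $[\phi]\circ w=0$. By exactness, $[\sigma]\circ w=[j]\circ z$ for some $z$. Composing with $e_n$ gives $w=[\ev_n]\circ z$ for all $n$.
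\end{proof}

The following proves Theorem B(i) and (ii).

\begin{theorem}\label{UCT}
Let $\phi:A\to B$ be sequentially split.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $[\phi]$ factors in $E$ through an algebra with the $E$-UCT, then $A$ satisfies the $E$-UCT. In this case, $A$ satisfies the UCT if and only if it is $K$-nuclear.
\item If $\phi$ is liftably sequentially split and $[\phi]$ factors in $KK$ through an algebra with the UCT, then $A$ satisfies the UCT.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be the functor from \ref{localization} for $\mathcal G=\{\IC\}$, in $E$ or $KK$ respectively. The morphism $N[\phi]$ is zero by assumption, and it is pure by \ref{pure} and \ref{formal}. So $NA\cong0$ by \ref{vanishing}. The statement about $K$-nuclearity follows from \ref{bivariant}.
\end{proof}

We turn to the converse of \ref{pure}. The key point is that a phantom morphism in $E$ becomes zero in $KK$ after passing to a sequence algebra. The diagonal shift in the proof is a device familiar from stable uniqueness theorems.

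\begin{lemma}\label{swindle}
Let $w:W\to A$ be a $*$-homomorphism whose class is phantom in $E$. Then there is a sequentially split $*$-homomorphism $\iota:A^s\to D$ with $[\iota\circ w^s]=0$ in $KK(W^s,D)$.
\end{lemma}
\begin{proof}
By the definition of $E$-theory, there is an asymptotic morphism $\theta_t:W^s\to c_0(A^s)$ and, for each $n$, an asymptotic homotopy $H^n_t:W^s\to C([0,1],A^s)$ from $w^s$ to $\ev_n\circ\theta$. We take all these maps to be $*$-linear.

Choose increasing finite sets $F_k\subset W^s$ whose union is a dense $\mathbb Q[i]$-$*$-subalgebra. Call a $*$-linear map $h$ on $W^s$ \emph{$k$-good} if
\[
\|h(ab)-h(a)h(b)\|\leq1/k\quad\text{and}\quad\|h(a)\|\leq\|a\|+1/k
\]
for all $a,b\in F_k$.

Fix $k$. First choose $t_0$ such that $\theta_t$ is $k$-good for all $t\geq t_0$. Next choose $n$ with $\|\ev_n\theta_{t_0}(a)\|\leq1/k$ for all $a\in F_k$. Finally choose $t_1\geq t_0$ such that $H^n_{t_1}$ is $k$-good and its endpoints agree on $F_k$, up to $1/k$, with $w^s$ and $\ev_n\theta_{t_1}$. Subdivide the path $H^n_{t_1}$, and then the path $t\mapsto\ev_n\theta_t$ from $t_1$ back to $t_0$. This gives $k$-good maps $h_{k,j}:W^s\to A^s$ for $j\geq0$, with $h_{k,0}=w^s$, with $h_{k,j}=0$ for large $j$, and with
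\[
\|h_{k,j}(a)-h_{k,j+1}(a)\|\leq1/k\quad\text{for all } a\in F_k,\ j\geq0 .
\]

Let $(e_{ij})_{i,j\geq0}$ be matrix units for $\CK$. The formula
\[
\eta(a)=\Big[\Big(\sum_j h_{k,j}(a)\otimes e_{jj}\Big)_k\Big],\qquad a\in\bigcup_kF_k,
\]
extends to a $*$-homomorphism $\eta:W^s\to(A^s\otimes\CK)_\infty$. If $V$ denotes the unilateral shift in the last tensor factor, then the last estimate gives
\[
\eta(a)=w^s(a)\otimes e_{00}+V\eta(a)V^*\quad\text{for all } a\in W^s .
\]
Choose a separable \cstar-subalgebra $D\subset(A^s\otimes\CK)_\infty$ that contains $A^s\otimes\CK$ and $\eta(W^s)$ and is invariant under multiplication by $V$ and $V^*$. The inclusion $\iota:A^s\otimes\CK\to D$ is sequentially split.

The two summands above have orthogonal ranges, and $V$ is an isometry in the multiplier algebra of $D$. Therefore $[\eta]=[\iota\circ(w^s\otimes e_{00})]+[\eta]$ in $KK(W^s,D)$. By stability, $[\iota\circ(w^s\otimes\id_\CK)]=0$. An isomorphism $\CK\otimes\CK\cong\CK$ identifies $w^s\otimes\id_\CK$ with $w^s$.
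\end{proof}

We can now prove Theorem C.

\begin{theorem}\label{realization}
For $x\in KK(A,B)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There are a sequentially split $*$-homomorphism $\phi:A'\to B'$ and invertible elements $u\in KK(A,A')$, $v\in KK(B,B')$ with $[\phi]\circ u=v\circ x$.
\item The image of $x$ in $E(A,B)$ is pure.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) follows from \ref{pure}.

(ii)$\implies$(i): Complete $x$ to an exact triangle $W\to A\to B$ in $KK$. Its first morphism is phantom in $E$. By \ref{cuntz} and Bott periodicity, we may replace $W$ and $A$ by $KK$-equivalent algebras and assume that this morphism is $[w^s]$ for a $*$-homomorphism $w$ that is phantom in $E$. By \ref{swindle}, it is annihilated in $KK$ by a sequentially split $\iota:A\to D$. Hence $[\iota]=y\circ x$ for some $y\in KK(B,D)$.

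We claim that $\Fq\iota:\Fq A\to\Fq D$ is sequentially split. Since stabilization preserves sequential splitting, it suffices to show that the functor $q$ does. Let $\psi$ be an approximate left-inverse for $\iota$, and let $i_1,i_2$ denote the canonical maps into a free product. The pair $(i_1)_\infty\psi$, $(i_2)_\infty\psi$ defines a $*$-homomorphism $D*D\to(A*A)_\infty$. It sends the elements $i_1(d)-i_2(d)$, which generate the ideal $qD$, into the ideal $(qA)_\infty$. Its restriction to $qD$ is an approximate left-inverse for $q\iota$. This proves the claim.

By \ref{cuntz}, we can represent $x$ and $y$ by $*$-homomorphisms $f:\Fq A\to\Fq B$ and $g:\Fq B\to\Fq D$, and there is a homotopy $H:\Fq A\to C([0,1],\Fq D)$ from $g\circ f$ to $\Fq\iota$. Put $A'=\Fq A$ and
\[
B'=\{(b,\gamma)\in\Fq B\oplus C([0,1],\Fq D)\mid\gamma(0)=g(b)\},\qquad \phi(a)=(f(a),H(a)).
\]
The projection $B'\to\Fq B$ is a homotopy equivalence, so $\phi$ represents $x$. Following $\phi$ by $(b,\gamma)\mapsto\gamma(1)$ gives $\Fq\iota$, so $\phi$ is sequentially split.
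\end{proof}

\begin{cor}\label{characterization}
A \cstar-algebra $A$ is $KK$-equivalent to an algebra that is sequentially dominated by a UCT algebra if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $A$ satisfies the $E$-UCT.
\item There are a commutative \cstar-algebra $C$ and $x\in KK(A,C)$ such that $K_*(x)$ is injective and its image is a pure subgroup.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (a) is necessary by \ref{UCT}. By \ref{pure} and \ref{formal}(iii), a sequentially split map is injective on $K_*$ and on $K_*(-;\IZ/n)$. It is thus injective on $K_*(-)\otimes\IZ/n$ for every $n$. So (b) is necessary.

Conversely, assume (a) and (b), and complete $x$ to an exact triangle $W\xrightarrow{w}A\to C$ in $E$. All its objects satisfy the $E$-UCT, so we may compute with commutative models. By (b), we have $K_*(w)=0$, and the $\operatorname{Ext}$-class of $w$ in the UCT sequence is the pure extension
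\[
0\to K_*(A)\to K_*(C)\to K_{*-1}(W)\to0 .
\]
Pure extensions form the closure of zero \cite[3.3]{Sch}, so $w$ is phantom. Hence $x$ is pure in $E$, and \ref{realization} applies.
\end{proof}

\begin{rem}
Condition (b) does not follow from (a), as a construction of Wassermann \cite{Was} shows. Let $\sigma_n:\mathrm{SL}_3(\IZ)\to\mathcal U(M_{d_n})$ be pairwise inequivalent irreducible representations. Let $X\subset\prod_nM_{d_n}$ be generated by $(\sigma_n)_n$ and $J=\bigoplus_nM_{d_n}$, let $D$ be generated by $(\bar\sigma_n)_n$, and let $\pi:X\to X/J$ be the quotient map. Then $C_\pi$ is $E$-equivalent to $J$, so it satisfies (a).

Let $P\in X\otimes_{\min}D$ be the diagonal image of the Kazhdan projection. By Schur's lemma, its $(m,n)$-coordinate has rank $\delta_{mn}$. Thus $(\pi\otimes\id)(P)=0$, and $[P]$ lifts to some $\xi\in K_0(C_\pi\otimes_{\min}D)$. The slices $(\id\otimes\ev_n)_*\xi\in K_0(C_\pi)$ are linearly independent. For commutative $C$, however, the K\"unneth theorem shows that the slices of any class in $K_0(C\otimes D)$ span a group of finite rank. So no element of $KK(C_\pi,C)$ is injective on $K_0$.
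\end{rem}

To pass from a single dominating algebra to local approximations, we need a stronger form of \ref{vanishing}. It can also be deduced from \cite{BD}.

\begin{lemma}\label{pure phantom}
If $x\in E(X,Y)$ is both pure and phantom, then $X\cong0$ in $E$.
\end{lemma}
\begin{proof}
Represent $x$ by an asymptotic morphism $\theta_t:X^s\to Y^s$, and put
\[
P=\{(a,f)\in X^s\oplus C_b([0,\infty),Y^s)\mid f(t)-\theta_t(a)\to0\}.
\]
The surjection $P\to X^s$ has contractible kernel, and its composition with $\theta$ is homotopic to $(a,f)\mapsto f(0)$. So we may assume that $x$ is the class of a $*$-homomorphism $\phi$. By \ref{realization}, we may even assume that $\phi$ is sequentially split.

Now \ref{swindle} gives a sequentially split $\iota$ with $[\iota\circ\phi^s]=0$. This composition is again sequentially split, so its class is pure. By \ref{vanishing}, we get $X^s\cong0$.
\end{proof}

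\begin{theorem}\label{local}
Suppose that for every finite set $F\subset A$ and $\eps>0$, there is a separable \cstar-subalgebra $B\subset A_\infty$ with the $E$-UCT and $F\subset_\eps B$. Then $A$ satisfies the $E$-UCT.
\end{theorem}
\begin{proof}
Choose such subalgebras $B_n$ with $\operatorname{dist}(a,B_n)\to0$ for all $a\in A$. Let $D\subset A_\infty$ be generated by $A$ and all the $B_n$. The inclusion $\iota:A\to D$ is sequentially split. If $N:E\to E$ is the functor from \ref{localization} for $\{\IC\}$, then $N[\iota]$ is pure. By \ref{pure phantom}, it suffices to show that $N[\iota]$ is phantom.

Let $c(D)$ be the algebra of convergent sequences in $D$. Let $R\subset c(D)$ consist of the sequences $(b_n)_n$ with $b_n\in B_n$ and limit in $A$. Taking limits gives an extension
\[
0\longrightarrow\bigoplus_nB_n\longrightarrow R\stackrel{\ell}{\longrightarrow}A\longrightarrow0 ,
\]
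so $N[\ell]$ is invertible.

Let $k:R\to c(D)$ be the inclusion, and let $k':R\to c(D)$ send $r$ to the constant sequence $\ell(r)$. These maps agree at infinity. By split exactness, $[k']-[k]$ comes from some $z\in E(R,c_0(D))$, and
\[
[\ev_n]\circ z=[\iota\circ\ell]-[\ev_n\circ k].
\]
The last term factors through $B_n$ and is therefore annihilated by $N$. So $Nz$ witnesses that $N[\iota]\circ N[\ell]$ is phantom. Hence $N[\iota]$ is phantom.
\end{proof}

\section{Permanence of the UCT: The equivariant case}

\begin{nota}[cf.\ {\cite[Section 3.1]{DEM}}]
An \emph{elementary} $G$-algebra is one of the form $\operatorname{Ind}_H^GM_n$, where $H\subset G$ is a closed subgroup acting on $M_n$. The \emph{equivariant bootstrap class} $\FB^G\subset KK^G$ is the localizing subcategory generated by these algebras. For a compact Lie group, there are only countably many elementary algebras up to isomorphism, and they are dualizable in $KK^G$.
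\end{nota}

\begin{lemma}\label{generators}
For every second-countable compact group $G$, the class $\FB^G$ is generated by countably many compact objects.
\end{lemma}
\begin{proof}
Choose decreasing closed normal subgroups $G_k$ with trivial intersection such that each $G/G_k$ is a Lie group. Let $\mathcal G$ consist of the elementary $G/G_k$-algebras for all $k$. This is a countable set of elementary $G$-algebras. Each $C\in\mathcal G$ has a dual $C^\vee$ in $KK^G$, because inflation preserves tensor products. By the Green--Julg theorem,
\[
KK^G(C,Y)\cong K_0((C^\vee\otimes Y)\rtimes G),
\]
so $C$ is compact.

Now let $C=\operatorname{Ind}_H^GM_n$ be any elementary algebra. Since $\operatorname{Aut}(M_n)$ has no small subgroups, $H\cap G_k$ acts trivially on $M_n$ for large $k$. For these $k$, the fixed point algebra $C^{G_k}=\operatorname{Ind}_{HG_k/G_k}^{G/G_k}M_n$ belongs to $\mathcal G$. These subalgebras have dense union, and averaging over $G_k$ gives equivariant conditional expectations onto them. By \ref{admissible}, we have $C\in\langle\mathcal G\rangle$.
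\end{proof}

\begin{theorem}\label{equivariant}
Let $\phi:(A,\alpha)\to(B,\beta)$ be an equivariant $*$-homomorphism between $G$-\cstar-algebras. Suppose that it has an equivariant approximate left-inverse with a c.p.c.\ lift, not necessarily equivariant. (The lift exists automatically if $B$ is nuclear.) Then $[\phi]$ is pure in $KK^G$. If $(B,\beta)\in\FB^G$, then $(A,\alpha)\in\FB^G$.
\end{theorem}
\begin{proof}
Form $P$ as in the proof of \ref{pure}. The coordinatewise action of $G$ on $P$ is continuous by Brown's theorem that representing sequences of $G$-continuous elements of $A_\infty$ are $G$-continuous \cite[3.4]{BS}. Averaging a c.p.c.\ section of $P\to B$ over $G$ gives an equivariant one. The maps $\sigma$ and $e_n$ are equivariant, so the proof of \ref{pure} shows that $[\phi]$ is pure in $KK^G$.

By \ref{generators}, we can form the functor $N$ from \ref{localization} with kernel $\FB^G$. If $(B,\beta)\in\FB^G$, then $N[\phi]$ is pure and zero. Now apply \ref{vanishing}.
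\end{proof}

\section{An exact counterexample}

\noindent
Every extension gives rise to a sequentially split $*$-homomorphism, through a discrete version of the Connes--Higson construction.

\begin{lemma}\label{cone}
Let $\pi:X\to Q$ be a surjective $*$-homomorphism with kernel $J$. Then $e:J\to C_\pi$, $e(a)=(a,0)$, is sequentially split.
\end{lemma}
\begin{proof}
A quasicentral approximate unit of $J$ defines a positive contraction $h\in J_\infty\subset X_\infty$ that commutes with $X$ and acts as a unit on $J$. Hence $f\otimes x\mapsto f(h)x$ defines a $*$-homomorphism $CX\to J_\infty$, which is evaluation at $1$ on $CJ$.

The map $CX\to C_\pi$, $f\mapsto(f(1),\pi\circ f)$, is surjective with kernel $SJ$. So our $*$-homomorphism descends to $C_\pi$, where it is an approximate left-inverse for $e$.
\end{proof}

The map $e$ is always an $E$-equivalence, but it need not be a $KK$-equivalence \cite{Ska91}. We need an example in which $X$ is exact.

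\begin{nota}\label{group}
Fix a hyperbolic group $\Gamma$ with property (T) and a class $c\in H^2(\Gamma,\IZ)$ of infinite order. Such groups exist. Indeed, with overwhelming probability, a random group at density $1/3<d<1/2$, with relator length divisible by three, is hyperbolic, has an aspherical presentation \cite{Oll} and has property (T) \cite{KoKo}. It has more relators than generators, so its second Betti number is positive.

Let $1\to\langle z\rangle\to\Lambda\to\Gamma\to1$ be the central extension by $\IZ$ with class $c$. A homomorphism $f:\Lambda\to\IZ$ satisfies $f(z)c=0$. It therefore factors through $\Gamma$, and so it is trivial. Thus $\Lambda$ has finite abelianization. By Serre's theorem \cite[1.7.11]{BHV}, a central extension of a property (T) group has property (T) if its abelianization is finite. So $\Lambda$ has a Kazhdan projection $p\in\mathrm C^*(\Lambda)$, which acts in every unitary representation as the projection onto the invariant vectors.

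Since $\Gamma$ is hyperbolic, the left-right action of $\Gamma\times\Gamma$ on $\Omega=\beta\Gamma\setminus\Gamma$ is amenable \cite[Section 5.3]{BO}. The kernel of $\Lambda\times\Lambda\to\Gamma\times\Gamma$ is amenable, so $\Lambda\times\Lambda$ also acts amenably on $\Omega$. In particular, $X=\mathrm C^*_r(\Lambda)$ is exact. Put
\[
J=\overline{(\lambda_z-1)X},\qquad \pi:X\to Q=X/J .
\]
\end{nota}

\begin{prop}\label{excision}
For the extension in \ref{group}, the map $e:J\to C_\pi$ is not a $KK$-equivalence.
\end{prop}
\begin{proof}
\emph{Step 1: A $KK$-invariant.}
Choose $\chi_n\in\mathbb T\setminus\{1\}$ with $\chi_n\to1$, and set $D_n=X/\overline{(\lambda_z-\bar\chi_n)X}$. For a \cstar-algebra $Y$ and $\nu\in\{\max,\min\}$, let $T_\nu(Y)$ be the closure of the image of the algebraic tensor product $Y\odot X$ in $\prod_n(Y\otimes_\nu D_n)$. Let $I(Y)$ be the kernel of the surjection $T_{\max}(Y)\to T_{\min}(Y)$, and put $F(Y)=K_0(I(Y))$.

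Both $T_\nu$ are functorial for $*$-homomorphisms and for c.p.c.\ maps. They preserve point-norm continuous paths of $*$-homomorphisms, as one checks on elementary tensors. Moreover $T_\nu(Y\otimes\CK)=T_\nu(Y)\otimes\CK$.

They also send a semisplit extension $0\to Y_0\to Y\xrightarrow{r}Y_1\to0$ to an exact sequence. Indeed, $T_\nu(r)$ has dense range, and $T_\nu(Y_0)\to T_\nu(Y)$ is injective because both tensor products preserve inclusions of ideals. Let $s$ be a c.p.c.\ section of $r$. If $y\in\ker T_\nu(r)$ is the limit of $y_k\in Y\odot X$, then it is also the limit of $y_k-(sr\otimes\id)(y_k)\in Y_0\odot X$.

By the nine lemma, $I$ also sends semisplit extensions to exact sequences. Thus $F$ is homotopy invariant, stable, split exact, and half exact on semisplit extensions. By the universal property of $KK$ \cite{Hig}, it inverts $KK$-equivalences. Applying half exactness to the mapping cylinder extension, which is always semisplit, shows that $F(C_\pi)\to F(X)\to F(Q)$ is exact. It therefore suffices to prove that
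\begin{equation}\label{sequence}
F(J)\longrightarrow F(X)\longrightarrow F(Q)
\end{equation}
is not exact.

\emph{Step 2: A class in the kernel.}
Let $P\in T_{\max}(X)$ be the image of $p$ under $g\mapsto\lambda_g\otimes\lambda_g$. As $\Lambda$ is infinite, $\lambda\otimes\lambda$ has no non-zero invariant vectors. So $p$ vanishes in $X\otimes_{\min}X$, and hence in each quotient $X\otimes_{\min}D_n$. This shows that $P\in I(X)$.

In $Q\otimes_{\max}D_n$, the element $z$ acts as the scalar $\bar\chi_n\neq1$, so $p$ vanishes there too. Thus $[P]\in F(X)$ maps to zero in $F(Q)$.

\emph{Step 3: Representations by compact operators.}
Let $\mathcal H_n$ be the Hilbert space of functions $\xi:\Lambda\to\IC$ with $\xi(z^{-1}h)=\chi_n\xi(h)$ for all $h$ and $|\xi|\in\ell^2(\Gamma)$. Consider the commuting representations
\[
(L_g\xi)(h)=\xi(g^{-1}h),\qquad(R_g\xi)(h)=\xi(hg).
\]
Each is equivalent to a representation induced from a character of the amenable group $\langle z\rangle$, and hence extends to $X$. As $L_z=\chi_n$ and $R_z=\bar\chi_n$, we obtain a representation $\sigma_n$ of $X\otimes_{\max}D_n$ on $\mathcal H_n$.

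We claim that, modulo the compact operators, $\sigma_n$ factors through $X\otimes_{\min}D_n$. The algebra $\ell^\infty(\Gamma)$ acts on $\mathcal H_n$ by multiplication, and $c_0(\Gamma)$ acts by compact operators. Together with $L$ and $R$, this gives a $*$-homomorphism from the full crossed product $C(\Omega)\rtimes(\Lambda\times\Lambda)$ to the Calkin algebra of $\mathcal H_n$. By amenability, this crossed product equals the reduced one, which contains $\mathrm C^*_r(\Lambda\times\Lambda)=X\otimes_{\min}X$. The resulting map on $X\otimes_{\min}X$ annihilates $1\otimes(\lambda_z-\bar\chi_n)$. Since $X$ is exact, it factors through $X\otimes_{\min}D_n$, as claimed.

Applying $\sigma_n$ to the $n$-th coordinate thus defines $*$-homomorphisms
\[
\rho_n:I(X)\to\CK(\mathcal H_n).
\]

\emph{Step 4: The class is not in the image.}
A non-zero vector of $\mathcal H_n$ supported on $\langle z\rangle$ is invariant under all $L_gR_g$. So $\rho_n(P)$ is a non-zero projection of finite rank, and $K_0(\rho_n)[P]\neq0$ for every $n$.

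On the other hand, for $x,x'\in X$ we have
\[
\|\sigma_n((\lambda_z-1)x\otimes x')\|\leq|\chi_n-1|\,\|x\|\,\|x'\|\longrightarrow0 .
\]
These elementary tensors span a dense subspace of $T_{\max}(J)$. Hence $(\rho_n)_n$ maps $I(J)$ into $\bigoplus_n\CK(\mathcal H_n)$. It follows that any class coming from $F(J)$ is annihilated by $K_0(\rho_n)$ for all large $n$. So $[P]$ is not such a class, and \eqref{sequence} is not exact.
\end{proof}

The following is Theorem B(iii).

\begin{theorem}\label{counterexample}
There is a unital, sequentially split $*$-homomorphism $\phi:A\to B$ between separable, unital, simple, exact, $\CO_\infty$-stable \cstar-algebras such that $B$ is $KK$-equivalent to $\IC$ and $A$ does not satisfy the UCT.
\end{theorem}
\begin{proof}
Let $e:J\to C_\pi$ be as in \ref{excision}. The projection $C_\pi\to CQ$ is surjective with kernel $e(J)$. Let $r$ be its composition with evaluation at $1$ on the cone $C_0((0,1],C_\pi)$. Put $A_0=\ker r$ and $B_0=C_r$. Both algebras are exact, and \ref{cone} gives a sequentially split map $\phi_0:A_0\to B_0$.

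The domain and target of $r$ are contractible, so $B_0\cong0$ in $KK$. The algebra $A_0$ is the mapping cone of $e$. Thus $K_*(A_0)=0$, whereas $A_0\not\cong0$ in $KK$ by \ref{excision}. So $A_0$ does not satisfy the UCT.

To obtain simple algebras, we use Kirchberg's construction in the form given in the proof of \cite[2.10]{BS}. Let $\CO_\infty^{\mathrm{st}}$ be a non-zero corner of $\CO_\infty$ whose unit has trivial $K_0$-class. Let $\phi_1:A_1\to B_1$ arise from $\phi_0$ by unitizing and tensoring with $\CO_\infty^{\mathrm{st}}$. Then $\phi_1$ is sequentially split, and in $KK$ we have $A_1\cong A_0\oplus\IC$ and $B_1\cong\IC$.

Choose a unital embedding $\mu:\CO_2\to A_1$, and let $s_1,s_2$ be the images of the generators. Since $B_1$ is exact, there is a unital embedding $\kappa:B_1\to\CO_2$ \cite{KP}. With $t_i=\phi_1(s_i)$, define unital injective endomorphisms of $A_1$ and $B_1$ by
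\[
\alpha(a)=s_1as_1^*+s_2\,\mu\kappa\phi_1(a)\,s_2^*,\qquad
\beta(b)=t_1bt_1^*+t_2\,\phi_1\mu\kappa(b)\,t_2^* .
\]
Then $\beta\phi_1=\phi_1\alpha$. So $\phi_1$ induces a sequentially split map $\phi:A\to B$ between the stationary inductive limits. These limits are exact, and they are $\CO_\infty$-stable by \cite[3.4]{TW}. They are simple because $\alpha$ and $\beta$ send non-zero elements to full elements.

It remains to identify their $KK$-classes, which needs an argument in the absence of nuclearity. The second summand of $\alpha$ factors through $\CO_2$, so $[\alpha]=[\id]$. The unital completely positive map $a\mapsto s_1^*as_1$ is a left inverse of $\alpha$. Its powers define conditional expectations from $A$ onto each stage of the system. By \ref{admissible}, $A$ is $KK$-equivalent to $A_1$. In the same way, $B$ is $KK$-equivalent to $B_1$. Since the UCT passes to direct summands, $A$ does not satisfy it.
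\end{proof}

\section{Applications}

\subsection{Classifiability}

\begin{proof}[Proof of Theorem A]
We first show that $A$ is simple. Let $J\subset A$ be an ideal containing an element $a$ of norm one. Given $b\in A$ and $0<\eps<1/2$, choose $B$ as in the statement with $\{a,b\}\subset_\eps B$. The map $B\to(A/J)_\infty$ is not isometric, as one sees on an element close to $a$. Since $B$ is simple, this map is zero. Hence $\|b+J\|\leq\eps$, and we conclude that $J=A$.

By \cite[4.1]{HRW}, a separable \cstar-algebra $Y$ is $\CZ$-stable if and only if there are c.p.c.\ maps $\gamma:\CZ\to Y$ making
\[
\|y\gamma(1)-y\|,\qquad\|[y,\gamma(d)]\|,\qquad\|y(\gamma(dd')-\gamma(d)\gamma(d'))\|
\]
arbitrarily small for $y,d,d'$ in prescribed finite sets. Given a finite set $F\subset A$, choose $B$ almost containing $F$, and choose such a map $\gamma:\CZ\to B$ for a finite subset of $B$ close to $F$. By the Choi--Effros theorem, $\gamma$ has a c.p.c.\ lift $\CZ\to\ell^\infty(\IN,A)$. A sufficiently late coordinate satisfies the required estimates for $F$. Thus $A$ is $\CZ$-stable.

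By \ref{local}, $A$ satisfies the $E$-UCT. If $A$ is nuclear, then it satisfies the UCT by \ref{bivariant}, and is therefore classifiable.

Finally, suppose that the algebras $B$ are nuclear. Take c.p.c.\ approximations $B\to M_n\to B$ of the identity. Extend the first map to $A_\infty$ by Arveson's extension theorem, and lift the second to $\ell^\infty(\IN,A)$. Restricting the first map to $A$ and taking a late coordinate of the second gives c.p.c.\ approximations of $\id_A$. So $A$ is nuclear.
\end{proof}

\begin{cor}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism between non-zero separable \cstar-algebras. Assume that $B$ is simple, $\CZ$-stable and satisfies the UCT. Then $A$ is classifiable if and only if the map $\phi$ is nuclear.
\end{cor}
\begin{proof}
Any approximate left-inverse $\psi$ is injective, so $A\subset\psi(B)\cong B$. By \cite[2.9(2)]{BS}, $A$ is nuclear if $\phi$ is, and the converse is clear. Now apply Theorem A.
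\end{proof}

\subsection{Rokhlin actions of compact groups}
We can remove nuclearity from the UCT statement in \cite[4.7]{BS}. For unital algebras, another route is provided by Arano--Kubota \cite{AK}, who show that a Rokhlin action is a $KK^G$-retract of $C(G*G)\otimes A$, where $G*G$ is the join.

\begin{cor}
Let $\alpha:G\curvearrowright A$ be a Rokhlin action on a separable \cstar-algebra with the UCT. Then $(A,\alpha)\in\FB^G$, and both $A\rtimes_\alpha G$ and $A^\alpha$ satisfy the UCT.
\end{cor}
\begin{proof}
By \cite[4.3]{BS}, the embedding $A\to C(G)\otimes A=C(G,A)$ has an equivariant approximate left-inverse $\psi$, where the target carries the diagonal action. We show that $\psi$ has a c.p.c.\ lift.

Take a finite partition of unity $(f_i)_i$ on $G$, points $g_i\in\operatorname{supp}f_i$ and a positive contraction $h\in A$. Put $c_i=\psi(f_i^{1/2}\otimes h)$. The column $(c_i)_i$ is a contraction, so it lifts to a contractive column over $\ell^\infty(\IN,A)$. Hence the map
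\[
C(G,A)\ni\xi\longmapsto\sum_ic_i^*\xi(g_i)c_i=\psi\Big(\sum_if_i\otimes h\xi(g_i)h\Big)
\]
has a c.p.c.\ lift. These maps approximate $\psi$ pointwise. On a separable domain, the liftable maps are point-norm closed \cite[Theorem 6]{Arv}, so $\psi$ is liftable.

The diagonal action is conjugate to the action by translation on the first factor alone \cite[4.5]{BS}. As $A\in\langle\IC\rangle$, it lies in $\langle C(G)\rangle\subset\FB^G$. So $(A,\alpha)\in\FB^G$ by \ref{equivariant}.

The crossed product functor is exact and preserves countable coproducts. It sends elementary algebras to direct sums of algebras of compact operators. Therefore $A\rtimes_\alpha G$ satisfies the UCT.

Lastly, $a\mapsto\psi(g\mapsto\alpha_g(a))$ is an approximate left-inverse for the inclusion $A^\alpha\subset A$ \cite[proof of 4.6]{BS}. It has a c.p.c.\ lift to $\ell^\infty(\IN,A)$, and averaging each coordinate over $G$ gives a lift to $\ell^\infty(\IN,A^\alpha)$. So $A^\alpha$ satisfies the UCT by \ref{UCT}(ii).
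\end{proof}

\subsection{Existential embeddings}
An embedding between separable \cstar-algebras is existential if and only if it has an injective approximate left-inverse into an ultrapower \cite[Subsection 4.3]{BS}. In \ref{counterexample}, the algebra $B$ is simple, so injectivity is automatic. Together with \ref{UCT}, this gives:

\begin{cor}
For existential embeddings between separable \cstar-algebras, the $E$-UCT passes from the target to the domain. The UCT does not, even among unital, simple, exact, purely infinite \cstar-algebras.
\end{cor}

\end{document}
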